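\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{paralist}
\parskip\smallskipamount

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}\def\sC{\mathsf{C}}\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}\def\sF{\mathsf{F}}\def\sG{\mathsf{G}}
\def\K{\mathbb{K}}\def\Kb{\overline{\mathbb{K}}}\def\LL{\mathbb{L}}
\def\HH{\mathbb{H}}\def\OO{\mathbb{O}}\def\AA{\mathbb{A}}\def\BB{\mathbb{B}}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}\def\bD{\mathbf{D}}\def\bG{\mathbf{G}}
\def\bL{\mathbf{L}}\def\bM{\mathbf{M}}\def\bP{\mathbf{P}}\def\bQ{\mathbf{Q}}
\def\bR{\mathbf{R}}\def\bT{\mathbf{T}}\def\bU{\mathbf{U}}\def\bZ{\mathbf{Z}}
\def\fg{\mathfrak{g}}\def\fu{\mathfrak{u}}\def\fz{\mathfrak{z}}
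\def\SL{\mathsf{SL}}\def\GL{\mathsf{GL}}\def\Mat{\mathsf{M}_2(\K)}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator\Aut{\mathsf{Aut}}
\DeclareMathOperator\kar{\mathsf{char}}
\DeclareMathOperator\Lie{\mathsf{Lie}}

\title{Domestic automorphisms of buildings of type $\sE_7$\\ via composition algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neyt, Parkinson, Van Maldeghem and Victoor classified the automorphisms of the building $\sE_7(\K)$, $|\K|>2$, that send no chamber to an opposite one. We give a short proof of their classification, valid in every characteristic and free of computer calculation. Apart from products of at most two root elations, these automorphisms turn out to be the conjugates of those automorphisms of the split quaternions or split octonions whose fixed subalgebra has half the dimension. The classification is then read off from this subalgebra.
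\end{abstract}

\tableofcontents

\section{Introduction}

A generic automorphism of a thick spherical building sends some chamber to an opposite chamber. The exceptions are called \emph{domestic}. Parkinson and Van Maldeghem began their classification in exceptional type in \cite{PVMexc}, and Neyt, Parkinson, Van Maldeghem and Victoor \cite{NPVV} settled the case of $\Delta=\sE_7(\K)$ with $|\K|>2$. The purpose of this paper is to give a simpler proof of the results of \cite{NPVV}.

We use Bourbaki labelling, so the Dynkin diagram is the path $1,3,4,5,6,7$ with node $2$ attached to node $4$. The \emph{opposition diagram} of an automorphism $\theta$ encircles the types of the vertices that $\theta$ maps to opposites, and the \emph{fixed diagram} encircles the types of the vertices that $\theta$ fixes. By \cite{PVM} there are six opposition diagrams. We list them by their sets $I$ of \emph{uncircled} nodes, and use the same names for fixed diagrams.
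$$
\begin{array}{c|cccccc}
 &\sE_{7;0}&\sE_{7;1}&\sE_{7;2}&\sE_{7;3}&\sE_{7;4}&\sE_{7;7}\\ \hline
I&\{1,\dots,7\}&\{2,\dots,7\}&\{2,3,4,5,7\}&\{2,3,4,5\}&\{2,5,7\}&\emptyset
\end{array}
$$
The first belongs to the identity and the last to the non-domestic automorphisms.

As in \cite{NPVV}, quadratic extensions may be inseparable, and in characteristic $2$ a field extension $\HH/\K$ of degree $4$ with $\HH^2\subseteq\K$ counts as an \emph{inseparable quaternion division algebra}. Let $\AA$ be a quadratic extension or a quaternion division algebra, with norm $N$, and let $\mathcal Q(\AA)$ be the generalised quadrangle of the form $x_1x_2+x_3x_4+N(a)$ on $\K^4\oplus\AA$. We say that a fixed building of type $\sF_4$ or $\sC_3$ is \emph{over} $\AA$ if its residues of type $\sB_2$ are isomorphic to $\mathcal Q(\AA)$, the points being vertices of $\Delta$ of type $3$ or $7$, respectively. In \cite{NPVV} these buildings are written $\sF_4(\K,\AA)$ and $\sC_3(\AA,\K)$. Equator geometries and imaginary lines are recalled in Section~\ref{sec:proof1}.

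\begin{thm1}\label{thm:1}
Let $\Delta=\sE_7(\K)$ with $|\K|>2$.
\begin{compactenum}[$(i)$]
\item Every quadratic extension $\LL$ of $\K$ gives a subgroup $H_\LL\cong\LL^\times/\K^\times$ of $\Aut\Delta$ whose nontrivial elements have opposition diagram $\sE_{7;3}$, fixed diagram $\sE_{7;4}$, and a common fixed structure which is a building of type $\sF_4$ over $\LL$. Every subgroup whose nontrivial elements have these properties is conjugate to a subgroup of $H_\LL$.
\item Every quaternion division algebra $\HH$ over $\K$ gives a subgroup $H_\HH$ of $\Aut\Delta$ whose nontrivial elements have opposition diagram $\sE_{7;4}$, fixed diagram $\sE_{7;3}$, and a common fixed structure which is a building of type $\sC_3$ over $\HH$. Every subgroup whose nontrivial elements have these properties is conjugate to a subgroup of $H_\HH$. The group $H_\HH$ is isomorphic to $\{q\in\HH\mid N(q)=1\}$ if $\HH$ is separable, and to $\HH^\times/\K^\times$ if $\HH$ is inseparable.
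\item For opposite points $p_1,p_2$ of $\sE_{7,1}(\K)$, the pointwise stabiliser of the equator geometry $E(p_1,p_2)$ is isomorphic to $\SL_2(\K)$. Its members that fix no point of the imaginary line through $p_1,p_2$ are the matrices whose eigenvalues generate a quadratic extension, and they have opposition diagram $\sE_{7;4}$.
\end{compactenum}
Conversely, a domestic automorphism that fixes no chamber is conjugate to an element described in $(i)$, $(ii)$ or $(iii)$.
\end{thm1}

This is \cite[Theorem~1]{NPVV}, with one clarification and one correction. The clarification is the meaning of uniqueness in $(i)$ and $(ii)$: as in the body of \cite{NPVV}, the group in question is the full pointwise stabiliser of the fixed building. The correction is that the statement in \cite{NPVV} gives $\HH^\times/\K^\times$ in the separable case too, whereas the computation in \cite[\S5.5]{NPVV} gives the norm one group. The latter is right. Indeed, for separable $\HH$ the norm one group has at most one involution, while each non-scalar element of trace $0$ gives an involution of $\HH^\times/\K^\times$. So by $(ii)$, no group isomorphic to $\HH^\times/\K^\times$ fixes the building pointwise.

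The other two main theorems of \cite{NPVV} come out of the same argument. Here $x_\alpha(a)$ and $h_\lambda(c)$ are the usual Chevalley generators, and $ijkl$ denotes the root $i\alpha_2+j\alpha_4+k\alpha_3+l\alpha_5$.

\begin{thm1}\label{thm:2}
The chamber fixing automorphisms of $\Delta$ with opposition diagram $\sE_{7;3}$ are the conjugates of
\begin{compactenum}[$(i)$]
\item $x_{\alpha_2}(1)x_{\alpha_5}(1)x_{\alpha_7}(1)$;
\item $h_{\omega_7}(c)$ with $c\ne0,1$, that is, the homologies with thick frame of type $\sE_6$.
\end{compactenum}
\end{thm1}

\begin{thm1}\label{thm:3}
The chamber fixing automorphisms of $\Delta$ with opposition diagram $\sE_{7;4}$ are the conjugates of
\begin{compactenum}[$(i)$]
\item $x_{0100}(a)x_{1110}(1)x_{1101}(1)x_{0111}(1)$ with $a\neq0$;
\item $x_{1111}(1)x_{0100}(a)x_{1110}(1)x_{1101}(1)x_{0111}(1)$ with $a\neq0$;
\item $h_{\alpha^\vee}(c)$ with $\alpha$ a root and $c\neq0,1$, that is, the homologies with thick frame of type $\sD_6$ or $\sD_6\times\sA_1$;
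\item $x_\alpha(1)h_{\alpha^\vee}(-1)$ with $\alpha$ a root and $\kar\K\neq2$.
\end{compactenum}
\end{thm1}

We deduce all three theorems from the following description, which does not depend on whether a chamber is fixed. Let $\OO$ be the split octonion algebra over $\K$. The groups of $\K$-algebra automorphisms of $\Mat$ and $\OO$ are embedded in $\Aut\Delta$ in Section~\ref{sec:pair}.

\begin{thm1}\label{thm:4}
An automorphism of $\Delta$ has opposition diagram $\sE_{7;3}$ (respectively $\sE_{7;4}$) if and only if it is conjugate to an automorphism of $\Mat$ (respectively $\OO$) whose fixed subalgebra has dimension $2$ (respectively $4$).
\end{thm1}

In \cite{NPVV}, Theorem~\ref{thm:1} is proved in parapolar spaces, through classifications of kangaroo collineations in types $\sD_n$ and $\sE_6$ and a study of embedded Veronese varieties. Theorems~\ref{thm:2} and~\ref{thm:3} are proved separately, using $\mathsf{MAGMA}$ and explicit $8\times8$ matrices. The sequel \cite{PVM8} on $\sE_8$ is organised in the same way. We replace all of this by two observations. First, irreducibility of the Steinberg module shows that opposition diagrams survive passage to the algebraic closure. Second, one can then differentiate the conjugation map, and this shows that a domestic automorphism fixes exactly half of certain weight spaces of the Lie algebra. For the two diagrams of interest these weight spaces are copies of $\Mat$ and $\OO$. From the literature on domesticity we use only (F1) and (F2) below, which are also the starting point of \cite{NPVV}.

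Several ingredients have precedents. Proposition~\ref{prop:key}$(a)$ is essentially \cite[Theorem~8.1]{NPVV}, with a different proof. Elements in the largest Bruhat cell met by a conjugacy class were studied over algebraically closed fields in \cite{CCC,Car,CLT}. In particular Carnovale \cite[\S3]{Car} has the analogue of our Step~1 for spherical classes, and Proposition~\ref{prop:key}$(b)$ is akin to the dimension formula of \cite{CCC,Car}. (Our classes need not be spherical.) Octonion automorphisms are used in \cite[\S\S5--6]{NPVV} to construct the examples in Theorem~\ref{thm:1}$(ii)$, and the second half of Lemma~\ref{lem:dom} follows an argument of \cite[\S6.1]{NPVV}. Lemma~\ref{lem:half} is a variant of the non-orthogonal Cayley--Dickson construction and Skolem--Noether theorem of Garibaldi and Petersson \cite{GP}. Lemma~\ref{lem:descent} is a special case of the descent theory of \cite{MPW}. The link between $2\times2\times2$ arrays and quadratic algebras used in Section~\ref{sec:chamber} is familiar from \cite{Bh}. We include proofs of these lemmas.

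Section~\ref{sec:prelim} collects background. Section~\ref{sec:key} contains the two observations, and Section~\ref{sec:diagrams} derives Theorem~\ref{thm:4}. Theorem~\ref{thm:1} is proved in Section~\ref{sec:nochamber}, and Theorems~\ref{thm:2} and~\ref{thm:3} in Section~\ref{sec:chamber}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The group and the building}

Let $\bG$ be the split adjoint group of type $\sE_7$, with split maximal torus $\bT$, Borel subgroup $\bB$, root system $\Phi$, simple roots $S$ and Weyl group $W$. Bold letters denote algebraic groups, identified with their points over an algebraic closure $\Kb$, and the corresponding italic letters denote their $\K$-points. The chambers of $\Delta$ are the elements of $G/B$, and $\Aut\Delta=G\rtimes\Aut\K$ \cite[Chapter~5]{Tits}. We identify roots with coroots. The highest root is $\varphi=\omega_1$, and the longest element $w_0=-1$ has length $63$. For $\alpha\in\Phi$ put $G_\alpha=\<U_\alpha,U_{-\alpha}\>\cong\SL_2(\K)$.

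For $I\subseteq S$ let $F_I$ be the face of cotype $I$ of the base chamber, let $F_I^-$ be its opposite in the base apartment, and let $\bP_I=\bL_I\bU_I$ be the stabiliser of $F_I$. Let $\bG_I$ be the derived group of $\bL_I$, with root system $\Phi_I$ and maximal torus $\bT_I\subseteq\bT$. Let $\bZ_I$ be the torus $\bigcap_{\alpha\in I}\ker\alpha$. The group $\bZ_I\bU_I$ fixes every chamber containing $F_I$. We quote three results.

\begin{compactenum}[(F1)]
\item If $|\K|>2$, the uncircled set $I$ of the opposition diagram of $\theta\in\Aut\Delta$ appears in the table above, and $\theta$ maps some simplex of cotype $I$ to an opposite \cite{PVM}.
\item A nontrivial automorphism of a thick spherical building maps some nonempty simplex to an opposite \cite[Proposition~4.2]{AB}.
\item In the geometry $\sE_{7,7}$, whose points and symps are the vertices of types $7$ and $1$, opposite points are at distance $3$, and every point is equal or collinear to some point of any given symp. (See \cite{CC}; both facts can be read off in an apartment.)
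\end{compactenum}

Now let $I$ be one of the four middle entries of the table. Let $\Psi_I=\Phi\cap I^\perp$, and let $\bM_I$ be the semisimple subgroup with root system $\Psi_I$. It centralises $\bG_I$. For $\sE_{7;1},\dots,\sE_{7;4}$ the type of $\Psi_I$ is $\sA_1$, $2\sA_1$, $3\sA_1$, $\sD_4$. In each case $\Psi_I$ spans $I^\perp$, so $\bZ_I$ is a maximal torus of $\bM_I$. The longest element $w_I$ of $W_I$ is $-1$ on the span of $I$, so $w_0w_I$ is the longest element of $W(\Psi_I)$. We fix a representative $n\in M_I$ of it.

\subsection{The subgroups of types $3\sA_1$ and $\sD_4$}\label{sec:pair}

Put $\bA=\bM_{\{2,3,4,5\}}$ and $\bD=\bG_{\{2,3,4,5\}}$. The positive roots of $\bA$ are $\beta_1=\varphi=2234321$, $\beta_2=0112221$ and $\beta_3=\alpha_7$, and $\beta_1+\beta_2+\beta_3=2\omega_7$. The $96$ roots outside $\bA$ and $\bD$ are
\begin{equation}\label{eq:roots}
\lambda+\tfrac12(\pm\beta_j\pm\beta_k),\qquad\lambda\in\Lambda_i,\quad\{i,j,k\}=\{1,2,3\},
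\end{equation}
where $\Lambda_1,\Lambda_2,\Lambda_3$ are the sets of weights of the three $8$-dimensional modules of $\sD_4$.

The system $\Psi_{\{2,5,7\}}$ has base $\alpha_1$ (the central node), $\alpha_3$, $0112100$, $0112221$, and highest root $\varphi$. It is the intersection of $\Phi$ with a subspace, so it is conjugate to a standard subsystem, necessarily $\Phi_{\{2,3,4,5\}}$. Hence \emph{the pair $(\bG_{\{2,5,7\}},\bM_{\{2,5,7\}})$ is conjugate to $(\bA,\bD)$} by an element of $G$ normalising $\bT$. We use this to identify the two pairs when convenient.

The character lattices of $\bA$ and $\bD$ are generated by the restrictions of the roots. So \eqref{eq:roots} gives $\bA\cong\SL_2^3/\mu_2$, with $\mu_2$ diagonal, and $\bD\cong\mathsf{Spin}_8$. By Hilbert's Theorem~90 and triality \cite[\S3.6]{SV},
\begin{align*}
A&=\{(g_1,g_2,g_3)\in\GL_2(\K)^3\mid\det g_1=\det g_2=\det g_3\}/\K^\times,\\
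D&=\{(t_1,t_2,t_3)\in\mathsf{SO}(\OO)^3\mid t_1(xy)=t_2(x)t_3(y)\text{ for all }x,y\in\OO\}.
\end{align*}
We embed $\Aut\Mat=\mathsf{PGL}_2(\K)$ in $A$, and $\Aut\OO$ in $D$, as the triples with equal entries. If $t_2(1)=t_3(1)=1$, then $t_1=t_2=t_3$. Write $V_i$ for $\OO$ with $\bD$ acting by $t_i$. A module with a single orbit of weights, each of multiplicity one, is irreducible and determined by that orbit. So, with suitable numbering, the following hold in $\fg=\Lie\bG$.

\begin{compactenum}[(M1)]
\item For fixed $\lambda\in\Lambda_i$, the four root spaces \eqref{eq:roots} span an $\bA$-module isomorphic to $\Mat$ with the action $X\mapsto g_jXg_k^{-1}$.
\item For fixed $i$ and fixed signs, the eight root spaces \eqref{eq:roots} span a $\bD$-module isomorphic to $V_i$.
\end{compactenum}

Bases of the root systems of $\bA$ and $\bD$ extend to bases of $\Phi$, so $T$ induces all diagonal automorphisms of both groups. Hence every $\K$-automorphism of $\bA$ or $\bD$ that is trivial on the Dynkin diagram is induced by an element of $G$. In particular we may conjugate $A$ by $\GL_2(\K)^3$, and $D$ by any triple $(s_1,s_2,s_3)$ of similarities with $s_1(xy)=s_2(x)s_3(y)$.

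Let $\bQ$ be the standard maximal parabolic subgroup of $\bD$ for the central node. Its unipotent radical $\bQ_u$ has the nine roots $i1kl$ and $1211$. The $\bQ$-submodules of $V_i$ are $0\subset X_i\subset X_i^\perp\subset V_i$, where $X_i$ is a totally singular $2$-space. The Levi factor acts faithfully on $X_1\oplus X_2\oplus X_3$, since each of its three factors $\SL_2$ acts nontrivially and the weights generate the weight lattice.

\subsection{Automorphisms of the split octonions}

In $\OO$ and in $\Mat$ we write $N$ for the norm, $\<x,y\>=N(x+y)-N(x)-N(y)$, and $\bar x=\<x,1\>-x$. A vector $x$ is \emph{singular} if $N(x)=0$. The image of $t-1$, for an isometry $t$, is the orthogonal complement of its fixed space. We use the standard identities of \cite[Chapter~1]{SV} and the following facts.

\begin{compactenum}[(O1)]
\item Every octonion algebra with isotropic norm is isomorphic to $\OO$ \cite[\S1.8]{SV}.
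\item If $\AA\subset\OO$ is a (separable, possibly split) quaternion subalgebra, then $\OO=\AA\oplus\AA\ell$ with $\ell\perp\AA$. The automorphisms fixing $\AA$ pointwise are the maps $x+y\ell\mapsto x+(qy)\ell$ with $q\in\AA$ and $N(q)=1$ \cite[\S2.1]{SV}. If $\AA\cong\Mat$, they form a long root $\SL_2$ of $\sG_2$, so a conjugate of $G_\varphi$.
\item Suppose that a unital algebra carries a multiplicative quadratic form, with no nonzero singular vector in the radical of its bilinear form. Then it is a composition algebra of dimension $1$, $2$, $4$ or $8$, or else $\kar\K=2$ and it is a field whose squares lie in $\K$ \cite{Kap}.
\end{compactenum}

In (O2), the fixed algebra of $q$ is exactly $\AA$ if and only if $q-1$ is invertible.

\begin{lemma}\label{lem:tri}
Over any field, let $\theta\in\Aut\OO$ have fixed algebra $\AA$ of dimension $4$. Then one of the following holds.
\begin{compactenum}[$(1)$]
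\item $\AA$ is a separable or inseparable quaternion division algebra.
\item $\theta$ is conjugate to some $q\in G_\varphi\cong\SL_2(\K)$ that does not have $1$ as an eigenvalue.
\item $\theta$ is conjugate in $D$ to an element of $Q_u$.
\end{compactenum}
\end{lemma}

\begin{proof}
The singular vectors of $\AA\cap\AA^\perp$ form an ideal $\mathcal R$ of $\AA$, and (O3) applies to $\AA/\mathcal R$. If $\mathcal R=0$, we obtain (1) or, by (O2), case (2). Otherwise $\dim\AA/\mathcal R\le2$, and we choose independent $x,y\in\mathcal R$. The elements of $\mathcal R$ have norm and trace $0$, so they square to $0$ and anticommute. If $xy=0$, let $X$ be spanned by $x,y$. If not, let $X$ be spanned by $x,xy$; these are independent, because $xy=cx$ gives $0=(xy)y=c^2x$. In both cases $X$ is a totally singular $2$-space with $XX=0$, and $\theta$ fixes it pointwise.

The stabiliser $\bQ'$ of $X\subset V_2$ is a $D$-conjugate of $\bQ$. The identities $t_1(xy)=t_2(x)t_3(y)$ and $t_3(\bar xz)=\overline{t_2(x)}\,t_1(z)$ show that $\{y\in V_3\mid Xy=0\}$ and $\{z\in V_1\mid\overline Xz=0\}$ are $\bQ'$-submodules. Both are totally singular and contain $X$, so both equal $X$. Thus $\theta$ acts trivially on the $\bQ'$-invariant $2$-space of each $V_i$, and so it lies in the unipotent radical of $\bQ'$.
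\end{proof}

\section{The conjugacy class of a domestic automorphism}\label{sec:key}

\begin{lemma}\label{lem:base}
If $|\K|>2$, then $\theta\in G$ has the same opposition diagram on $\sE_7(\K)$ as on $\sE_7(\Kb)$.
\end{lemma}

\begin{proof}
Opposite vertices stay opposite over $\Kb$. Suppose conversely that $\theta$ maps no type $i$ vertex of $\Delta$ to an opposite. Lift $\theta$ to $\tilde\theta$ in the simply connected cover $\widetilde\bG$. For a dominant weight $\lambda$, let $\mathcal F(\lambda)\ne0$ be the space of regular functions on $\widetilde\bG$ with $f(gb)=\lambda(b)f(g)$ for all $b\in\widetilde\bB$. In the irreducible module of highest weight $\omega_i$, let $v$ be a highest weight vector, and let $v^*$ be the coordinate function of the lowest weight $-\omega_i$. Put
$$f(g)=v^*(g^{-1}\tilde\theta gv).$$
Then $f\in\mathcal F(2\omega_i)$. By the Bruhat decomposition, $f(g)\neq0$ if and only if $\theta$ maps the type $i$ vertex of the chamber $g\bB$ to an opposite. So $f$ vanishes on $\widetilde\bG(\K)$, and we must show that $f=0$.

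If $\K$ is infinite, then $\widetilde\bG(\K)$ is dense and we are done. Let $|\K|=q\geq3$ and $\rho=\sum_j\omega_j$. Then $(q-1)\rho-2\omega_i$ is dominant, so we may choose $0\neq f'\in\mathcal F((q-1)\rho-2\omega_i)$. Now $\mathcal F((q-1)\rho)$ is the Steinberg module, which is irreducible for the finite group $\widetilde\bG(\K)$ (\cite{St}, \cite[II.3.18]{Jan}). The functions in it that vanish on $\widetilde\bG(\K)$ form a submodule. This submodule is proper, since any nonzero function has a translate not vanishing at $1$, and so it is zero. Hence $ff'=0$, and $f=0$.
\end{proof}

For a character $\mu$ of $\bT_I$, let $\fg_\mu$ be the corresponding weight space of $\fg$. For $\mu\neq0$ it is the sum of the root spaces whose roots project orthogonally to $\mu$ in the span of $I$. It is stable under $\bM_I$. If $\mu\in\Phi_I$, it is just the root space of $\mu$, and $\bM_I$ acts trivially on it.

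\begin{prop}\label{prop:key}
Let $\theta\neq1$ be a domestic automorphism of $\Delta$ with uncircled set $I$. Then $\theta\in G$, and after conjugation by an element of $G$:
\begin{compactenum}[$(a)$]
\item $\theta\in n(B\cap M_I)$;
\item for each weight $\mu\notin\Phi_I\cup\{0\}$, the fixed space of $\theta$ in $\fg_\mu$ has dimension $\frac12\dim\fg_\mu$.
\end{compactenum}
\end{prop}

\begin{proof}
We drop the subscript $I$ from $\bP,\bL,\bU,\bZ,\bM$. Let $\fz$, $\fu$, $\fu^-$ be the Lie algebras of $\bZ$, $\bU$, $n\bU n^{-1}$.

\emph{Step 1: $\theta\in nZU$.} By (F1), and transitivity of $G$ on opposite pairs, we may assume that $\theta F_I=F_I^-=nF_I$. Then $\theta=nlu\sigma$ with $l\in L$, $u\in U$, $\sigma\in\Aut\K$. Let $\theta_F$ be the automorphism of the residue of $F_I$ obtained by applying $\theta$ and projecting back. For $x\in G_I$, the chamber $nxB=xnB$ projects to $xB$. So $\theta_F$ is the action of $l\sigma$. If $\theta_F$ mapped a nonempty simplex of the residue to an opposite, then $\theta$ would map a simplex strictly containing $F_I$ to an opposite \cite[3.29]{Tits}, contrary to the definition of $I$. So $\theta_F=1$, by (F2) applied to each irreducible factor.

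As $\sigma$ fixes the base apartment, it follows that $l\in T$. For $\alpha\in I$, the map $l\sigma$ acts on the $\alpha$-panel of the base chamber as $c\mapsto\alpha(l)\sigma(c)$. Hence $\sigma=1$ and $l\in Z$.

By Lemma~\ref{lem:base} the same argument applies over $\Kb$, where we now work. Thus \emph{every conjugate of $\theta$ in $n\bP$ lies in $n\bZ\bU$}.

\emph{Step 2: If every conjugate of $\theta$ in $n\bP$ lies in $n\bR$, for a closed subgroup $\bR\le\bP$, then}
\begin{equation}\label{eq:tangent}
(\theta^{-1}-1)\fg\subseteq(\theta^{-1}-1)\fu+\Lie\bR.
\end{equation}
The map $(v,p)\mapsto vnpv^{-1}$ is an isomorphism from $\bU\times\bP$ onto the open set $\bU n\bP$. So for $g$ in a neighbourhood of $1$ we have $g\theta g^{-1}=v(g)\,np(g)\,v(g)^{-1}$, where $v$ and $p$ are morphisms and $v(1)=1$. By hypothesis $p(g)\in\bR$. Differentiating
$$\theta^{-1}g\theta g^{-1}=\bigl(\theta^{-1}v(g)\theta\bigr)\bigl(p(1)^{-1}p(g)\bigr)v(g)^{-1}$$
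at $g=1$ gives \eqref{eq:tangent}.

\emph{Step 3: Proof of $(a)$.} Write $\theta=np$. Take $\bR=\bZ\bU$ in \eqref{eq:tangent} and apply $p$, to get $(n^{-1}-p)\fg\subseteq\fu^-+\fz+\fu$. Since $n^{-1}\fu^-=\fu$, this gives
\begin{equation}\label{eq:pu}
p\,\fu^-\subseteq\fu^-+\fz+\fu.
\end{equation}
Write $p=m\prod_\beta x_\beta(c_\beta)$, where $m\in\bB\cap\bM$ and $\beta$ runs over $\Phi^+\setminus(\Phi_I\cup\Psi_I)$. Suppose that some $c_\beta\neq0$, and choose such a $\beta$ of least height. Since $\beta\notin\Psi_I$, there is $\alpha\in\Phi_I$ whose inner product with $\beta$ is $1$. Then $\alpha-\beta$ is a root, and its Chevalley basis vector $e_{\alpha-\beta}$ lies in $\fu^-$. The coefficient of $e_\alpha$ in $p\,e_{\alpha-\beta}$ is $\pm c_\beta$, because $m$ does not change this coefficient and $\beta$ is not a sum of two or more roots occurring in the product. This contradicts \eqref{eq:pu}, so $p\in\bB\cap\bM$.

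\emph{Step 4: Proof of $(b)$.} Step 3 applies to every conjugate of $\theta$ in $n\bP$, so \eqref{eq:tangent} holds with $\bR=\bB\cap\bM$. Now $\Lie\bR\subseteq\fg_0$, and $\theta$ preserves all weight spaces. Therefore $(\theta^{-1}-1)\fg_\mu=(\theta^{-1}-1)(\fg_\mu\cap\fu)$. As $\theta\fu=\fu^-$, the map $\theta^{-1}-1$ is injective on $\fu$, and the two summands of $\fg_\mu=(\fg_\mu\cap\fu)\oplus(\fg_\mu\cap\fu^-)$ have equal dimension. So $\theta^{-1}-1$ has rank $\frac12\dim\fg_\mu$ on $\fg_\mu$.
\end{proof}

As a first application we recover a result of \cite{PVMexc}.

\begin{cor}\label{cor:small}
An automorphism with opposition diagram $\sE_{7;1}$ or $\sE_{7;2}$ is conjugate to an element of $U_{\beta_1}U_{\beta_2}$. In particular it fixes a chamber.
\end{cor}

\begin{proof}
Here $M_I$ is $G_{\beta_1}$ or $G_{\beta_1}\times G_{\beta_2}$. For a factor $G_{\beta_j}$, take $\mu=\lambda+\frac12\beta_3$ with $\lambda\in\Lambda_{3-j}$. Then $\fg_\mu$ has the two roots $\mu\pm\frac12\beta_j$ and is the natural module of this factor. By Proposition~\ref{prop:key}$(b)$ each component of $\theta$ has eigenvalue $1$, so is unipotent.
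\end{proof}

\section{The opposition diagrams $\sE_{7;3}$ and $\sE_{7;4}$}\label{sec:diagrams}

Theorem~\ref{thm:4} is the union of Propositions~\ref{prop:E73} and~\ref{prop:E74}.

\begin{lemma}\label{lem:dom}
If $\theta\in G$ is conjugate over $\Kb$ into $\bZ_I\bU_I$, with $I=S\setminus\{7\}$ or $I=S\setminus\{1\}$, then $\theta$ is domestic.
\end{lemma}

\begin{proof}
We may work over $\Kb$ and assume that $\theta$ fixes all chambers containing $F_I$. In the first case every chamber is within distance $63-36=27$ of one of these, so it is moved a distance at most $54<63$. In the second case $\theta$ fixes a symp of $\sE_{7,7}$ pointwise. By (F3), every point is moved a distance at most $2$, so no point is mapped to an opposite.
\end{proof}

\subsection{The $\sE_{7;3}$ diagram}

\begin{prop}\label{prop:E73}
An automorphism has opposition diagram $\sE_{7;3}$ if and only if it is conjugate to $(g,g,g)\in A$ for some non-scalar $g\in\GL_2(\K)$.
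\end{prop}

Note that the fixed algebra of $g$ in $\Mat$ is $\K[g]$, of dimension $2$.

\begin{proof}
Suppose that $\theta$ has this diagram. By Proposition~\ref{prop:key} and (M1), we may take $\theta=(g_1,g_2,g_3)\in A$, where no $g_i$ is scalar and each space $\{X\mid g_jX=Xg_k\}$ has dimension $2$. Non-scalar $2\times2$ matrices are cyclic, so this dimension is the degree of the greatest common divisor of the two characteristic polynomials. Hence the $g_i$ are conjugate in $\GL_2(\K)$, and we may take them equal.

Conversely, let $\theta=(g,g,g)$. Taking $g$ to be a companion matrix gives $\theta\in BnB$, so the nodes $1,6,7$ are encircled. Over $\Kb$ we may take $g$ upper triangular. Since $\beta_1+\beta_2+\beta_3=2\omega_7$, we then have $\theta\in h_{\omega_7}(c)\bU_{\beta_1}\bU_{\beta_2}\bU_{\beta_3}$ for some $c$. So $\theta$ is domestic by Lemma~\ref{lem:dom}, and its diagram is $\sE_{7;3}$ by (F1).
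\end{proof}

\subsection{The $\sE_{7;4}$ diagram}

\begin{prop}\label{prop:E74}
The following are equivalent for $\theta\in\Aut\Delta$.
\begin{compactenum}[$(a)$]
\item $\theta$ has opposition diagram $\sE_{7;4}$.
\item $\theta$ is conjugate to some $(t_1,t_2,t_3)\in D$ such that each $(t_i-1)V_i$ has dimension $4$ and is not totally singular.
\item $\theta$ is conjugate to an automorphism of $\OO$ with a $4$-dimensional fixed algebra.
\end{compactenum}
\end{prop}

\begin{proof}
We identify $\bD$ with $\bM_{\{2,5,7\}}$, and let $v_i\in V_i$ be a vector of highest weight $\lambda_i$.

$(a)\Rightarrow(b)$. The dimensions come from Proposition~\ref{prop:key}$(b)$ and (M2). By Proposition~\ref{prop:key}$(a)$, $t_iv_i$ is a lowest weight vector, so $N(t_iv_i-v_i)=-\<v_i,t_iv_i\>\neq0$.

$(b)\Rightarrow(c)$. A totally singular $4$-space is its own orthogonal complement. So the fixed spaces of the $t_i$ are not totally singular, and there are invertible $a,b\in\OO$ with $t_2a=a$ and $t_3b=b$. We use the classical isotope $x*y=(xb^{-1})(a^{-1}y)$, which is an octonion algebra with unit $ab$ and norm $N/N(ab)$. By (O1) there is an isomorphism $s_1\colon\OO\to(\OO,*)$. Put $s_2(x)=s_1(x)b^{-1}$ and $s_3(y)=a^{-1}s_1(y)$. Then $s_1(xy)=s_2(x)s_3(y)$, $s_2(1)=a$ and $s_3(1)=b$. After conjugating by $(s_1,s_2,s_3)$ we have $t_2(1)=t_3(1)=1$, so $\theta\in\Aut\OO$.

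$(c)\Rightarrow(a)$. By Lemma~\ref{lem:base} we may assume that $\K=\Kb$. Then case (2) or (3) of Lemma~\ref{lem:tri} holds. In case (2), $\theta$ is conjugate to some $h_\varphi(c)x_\varphi(c')$. In case (3), all roots of $\bQ_u$ have positive inner product with the root $1211$, which is conjugate to $\varphi$. In both cases $\theta$ is conjugate into $\bZ_I\bU_I$ with $I=S\setminus\{1\}$, so it is domestic by Lemma~\ref{lem:dom}. By (F1) it remains to show that node $3$ is encircled.

Let $\AA$ be the fixed algebra. Suppose that $\<v,\theta v\>=0$ for all singular $v$. Then the quadratic form $N(\theta v-v)$ vanishes on the quadric, so it is a multiple of $N$, and $v=1$ shows that it is zero. So $\AA^\perp=(\theta-1)\OO$ is totally singular and equals $\AA$, which is absurd since $1\in\AA$. As $\bD$ is transitive on nonzero singular vectors, each of the three open subsets $\{g\in\bD\mid\<v_i,g^{-1}\theta gv_i\>\neq0\}$ is nonempty. For $g$ in their intersection, $g^{-1}\theta g$ lies in a Bruhat cell of $\bD$ whose Weyl group element $w$ satisfies $w\lambda_i=-\lambda_i$ for $i=1,2,3$. Expressing the central simple root $\alpha_1$ in the fundamental weights of $\sD_4$ and of $\sE_7$ gives $\lambda_1+\lambda_2+\lambda_3=2\varphi-\alpha_1=\omega_3$. Hence $w\omega_3=-\omega_3$, and $\theta$ maps a vertex of type $3$ to an opposite.
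\end{proof}

\section{Domestic automorphisms fixing no chamber}\label{sec:nochamber}

\subsection{Division subalgebras of half dimension}

Let $\AA$ be a quadratic extension $\LL$ or a quaternion division algebra $\HH$, and let $\BB$ be $\Mat$ or $\OO$ accordingly. Then $\AA$ embeds in $\BB$. For $\LL$ use the regular representation. An algebra $\HH$ is a Cayley--Dickson double of some $\LL$, so it lies in the double of $\Mat$ with the same parameter, which is $\OO$ by (O1). Define
$$H_\AA=\{\theta\in\Aut\BB\mid\theta\text{ fixes $\AA$ pointwise}\}\le G.$$

\begin{lemma}\label{lem:half}
\begin{compactenum}[$(a)$]
\item $\AA^\perp$ has no nonzero singular vector, and each nontrivial element of $H_\AA$ has fixed algebra exactly $\AA$.
\item Any two embeddings of $\AA$ in $\BB$ are conjugate under $\Aut\BB$.
\item $H_\AA$ has the isomorphism type given in Theorem~\ref{thm:1}.
\end{compactenum}
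\end{lemma}

\begin{proof}
$(a)$ Let $z\ne0$ be singular. Then $\AA z$ is totally singular of the same dimension as $\AA$, so $\BB=\AA\oplus\AA z$ and $(\AA z)^\perp=\AA z$. If $z\in\AA^\perp$, then $\AA z=\AA^\perp$, and so $\AA z=\AA$, which is absurd. Any subalgebra strictly containing $\AA$ meets $\AA z$, so it contains a nonzero singular vector and equals $\BB$.

$(b)$ By $(a)$, the bilinear form pairs $\AA z$ perfectly with $\AA$. So every nonzero linear form $s$ on $\AA$ is $\<z,\cdot\>$ for some singular $z$. We claim that $s$ determines the multiplication of $\AA\oplus\AA z$. For $a,b\in\AA$, the identities $x\bar y+y\bar x=\<x,y\>$ and $x(\bar yw)+y(\bar xw)=\<x,y\>w$, and the Moufang identity, give
\begin{align*}
\overline{bz}&=s(\bar b)-bz,& z\bar a&=az+s(a)-s(1)a,\\
a(bz)&=s(\bar b)a-s(a)\bar b+z(\bar a\bar b),& (za)(bz)&=z(ab)z=s(\overline{ab})z.
\end{align*}
The first three formulae determine conjugation and left multiplication by $\AA$, hence also right multiplication by $\AA$. Since $za\in\bar az+\AA$, the last one then determines the products in $\AA z$. So if $a\mapsto a'$ is another embedding, and $z'$ is singular with $\<z',a'\>=s(a)$ for all $a$, then $a+bz\mapsto a'+b'z'$ is an automorphism.

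$(c)$ The field $\LL$ is its own centraliser in $\Mat$, so $H_\LL\cong\LL^\times/\K^\times$. For separable $\HH$ use (O2). If $\HH$ is inseparable, then $\HH^\perp=\HH$. By the proof of $(b)$, $H_\HH$ acts sharply transitively on the singular vectors of $z+\HH$. So $\theta\mapsto\theta z-z$ is an isomorphism onto the additive group $\{d\in\HH\mid d^2=s(d)\}$. This group consists of the elements $s(e)e^{-1}$ with $e\in\HH^\times$, so it has the infinite cardinality $|\K|$. Like $\HH^\times/\K^\times$, it is therefore an $\mathbb F_2$-vector space of dimension $|\K|$.
\end{proof}

\subsection{The fixed building}

Let $I=\{2,5,7\}$ if $\AA=\LL$, and $I=\{2,3,4,5\}$ if $\AA=\HH$, so that we may regard $H_\AA$ as a subgroup of $G_I$. By \eqref{eq:roots}, the nonzero projections of the roots to $I^\perp$ form a root system $\overline\Phi$ of type $\sF_4$ or $\sC_3$, respectively. Its long roots form $\Psi_I$, and the projections $\bar\alpha_j$, $j\notin I$, form a base. For $\nu\in\overline\Phi$ let $U_\nu$ be the product of the root groups whose roots project to $\nu$. It is abelian, and by the commutator relations it is $G_I$-isomorphic to the sum of the corresponding root spaces. Let $1\neq\theta\in H_\AA$. By (M1), (M2) and Lemma~\ref{lem:half}$(a)$, the centraliser of $\theta$ in $U_\nu$ is
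\begin{equation}\label{eq:Unu}
U_\nu^\theta=U_\nu\cong\K\quad(\nu\text{ long}),\qquad\qquad U_\nu^\theta\cong\AA\subset\BB\cong U_\nu\quad(\nu\text{ short}).
\end{equation}

Let $\overline W=\{w\in W\mid wI=I\}$. For each $j\notin I$, opposition in the diagram $I\cup\{j\}$ preserves $I$. So $r_j=w_{I\cup\{j\}}w_I$ lies in $\overline W$, and it acts on $I^\perp$ as the reflection in $\bar\alpha_j$. The inversion set in $\Phi$ of $w\in\overline W$ is the preimage of its inversion set in $\overline\Phi$. Consequently $\overline W=\<r_j\mid j\notin I\>$ is the Weyl group of $\overline\Phi$, and lengths add in $\overline W$ exactly when they add in $W$.

No other subset of $S$ is $W$-conjugate to $I$. This is clear for $\sD_4$. For $\{2,5,7\}$, half the sum of its elements is a weight, and no other nonempty subset has this property because the Cartan matrix has determinant $2$.

\begin{lemma}\label{lem:descent}
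The simplices fixed by $\theta$ are the faces of the simplices $u\dot wF_I$ with $w\in\overline W$ and $u\in\prod_{\nu>0>w^{-1}\nu}U_\nu^\theta$. They form a thick building of type $\overline W$ over $\AA$, which is the same for all $1\neq\theta\in H_\AA$.
\end{lemma}

\begin{proof}
First, $\theta$ fixes no vertex of the residue of $F_I$. If $\AA=\LL$, this holds because $\theta=(g,g,g)$ and $g$ has no eigenvector. If $\AA=\HH$, the vertices are totally singular subspaces $Y\subset\OO$. An invariant one satisfies $(\theta-1)Y\subseteq Y\cap\AA^\perp=0$, so $Y\subseteq\AA$ and $Y=0$.

Let $F'$ be a fixed simplex of cotype $I'$, and let $w$ be the shortest element of the double coset $W_IwW_{I'}$ describing its position relative to $F_I$. The projection of $F'$ onto $F_I$ is fixed and has cotype $I\cap wI'$. So $w^{-1}I\subseteq I'$, whence $w\in\overline W$ and $I\subseteq I'$. In particular $L_I$ fixes $\dot wF_{I'}$. By the Bruhat decomposition, $F'=u\dot wF_{I'}$ for a unique $u\in\prod_{\nu>0>w^{-1}\nu}U_\nu$, the product being taken in a fixed order. Since $\theta$ normalises each factor, such a simplex is fixed if and only if each component of $u$ commutes with $\theta$. This proves the first assertion. By \eqref{eq:Unu}, the fixed structure does not depend on $\theta$.

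The fixed simplices of cotype $I$ are thus the maximal ones. So the argument just given applies to any two of them, and their relative position is a unique element $d(F,F')\in\overline W$. We check the axioms for a $\overline W$-valued distance. Clearly $d(F,F')=1$ if and only if $F=F'$. If $F'=u\dot wF_I$, then the simplices $uu'\dot w\dot r_jF_I$ with $u'\in U^\theta_{w\bar\alpha_j}$ are distinct, fixed, and at distance $r_j$ from $F'$. So all panels are thick. If $d(F,F')=w$ and $d(F',F'')=r_j$, then $d(F,F'')\in wW_{I\cup\{j\}}\cap\overline W=\{w,wr_j\}$. When $wr_j$ is longer than $w$, the lengths add in $W$, so $d(F,F'')=wr_j$. When it is shorter, the projection $F''$ of $F$ onto the face of $F'$ of cotype $I\cup\{j\}$ is fixed and satisfies $d(F,F'')=wr_j$. Hence we have a thick building.

Finally, add to $I$ the nodes $\{3,4\}$ or $\{6,7\}$ of the $\sB_2$ subdiagram of $\overline\Phi$. The corresponding residue of $\Delta$ has a factor of type $\sD_4$ or $\sD_6$, namely the polar space of $x_1x_2+x_3x_4+N$ on $\K^4\oplus\BB$. Here $\BB$ is a short root group $U_\nu$ as a $G_I$-module, and $G_I$ acts trivially on $\K^4$. As in the first paragraph, every $\theta$-invariant totally singular subspace lies in $\K^4\oplus\AA$. So the fixed structure in this residue is $\mathcal Q(\AA)$. Residues of the same type in a thick spherical building are isomorphic, which completes the proof.
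\end{proof}

\begin{lemma}\label{lem:stab}
The pointwise stabiliser in $\Aut\Delta$ of this building is $H_\AA$.
\end{lemma}

\begin{proof}
Let $\theta'$ fix it pointwise. Then $\theta'$ fixes $F_I$ and $F_I^-$, so $\theta'=xt\sigma$ with $x\in G_I$, $t\in T$ and $\sigma\in\Aut\K$. For $\nu>0$ and $u\in U_\nu^\theta$ it fixes $uF_I^-$. Since $U_I$ acts freely on the simplices opposite $F_I$, it follows that $\theta'$ centralises $U_\nu^\theta$. The same holds for $\nu<0$ by symmetry.

The long roots give $\nu(t)\sigma(c)=c$ for all $c\in\K$ and $\nu\in\Psi_I$. So $\sigma=1$, and $t$ lies in the common kernel of $\Psi_I$. This kernel is a torus, since $\Psi_I$ is conjugate to a standard subsystem, and so it equals $\bT_I$. Thus $\theta'\in G_I$ is a triple as in Section~\ref{sec:pair}. The short roots show that it fixes $\AA$ pointwise in all three modules of (M1) or (M2). In particular it fixes $1$ in each, so its entries are equal and $\theta'\in H_\AA$.
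\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

\emph{Part $(iii)$.} The points of $\sE_{7,1}(\K)$ are the vertices of type $1$. They correspond to the root subgroups, and we write $p_\alpha$ for the point of $U_\alpha$. We may take $p_1=p_\varphi$ and $p_2=p_{-\varphi}$. Let $I=S\setminus\{1\}$. The \emph{equator geometry}, which consists of the points symplectic to both $p_1$ and $p_2$, is the $G_I$-orbit containing the points $p_\alpha$, $\alpha\in\Phi_I$. The \emph{imaginary line} is the $G_\varphi$-orbit of $p_\varphi$, on which $G_\varphi$ acts as on the projective line.

The group $G_\varphi$ fixes the equator pointwise. Conversely, suppose that $g\sigma$ does, where $g\in G$ and $\sigma\in\Aut\K$. For each $\alpha\in\Phi_I$, the element $g$ fixes $p_\alpha$ and $p_{-\alpha}$, so it centralises the cocharacter $\alpha^\vee$. Hence $g\in G_\varphi T$, and we may assume that $g\in T$. Since the points $x_\alpha(c)p_{-\alpha}$ are fixed, $\alpha(g)\sigma(c)=c$ for all $c\in\K$. So $\sigma=1$ and $g\in Z_I=h_\varphi(\K^\times)\subseteq G_\varphi$. Thus the pointwise stabiliser is $G_\varphi$. An element of $G_\varphi$ fixes no point of the imaginary line exactly when it has no eigenvalue in $\K$. It then has diagram $\sE_{7;4}$, by (O2) and Proposition~\ref{prop:E74}.

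\emph{The converse.} Let $\theta$ be domestic and fix no chamber. By Corollary~\ref{cor:small} and Theorem~\ref{thm:4}, we may assume that $\theta\in\Aut\BB$ and that its fixed algebra $\AA$ has half the dimension. If $\AA$ is a division algebra, then $\theta\in H_\AA$. Suppose it is not. If $\BB=\Mat$, then $\theta=(g,g,g)$ with $g$ triangularisable, so $\theta$ fixes a chamber. Hence $\BB=\OO$. Since $Q_u$ and the triangular matrices in $G_\varphi$ lie in $B$, Lemma~\ref{lem:tri} shows that $\theta$ is conjugate to an element of $G_\varphi$ with no eigenvalue in $\K$, as in $(iii)$.

\emph{Parts $(i)$ and $(ii)$.} The properties of $H_\AA$ follow from Theorem~\ref{thm:4} and Lemmas~\ref{lem:half} and~\ref{lem:descent}. Let $H'$ be another subgroup with these properties, and let $1\neq\theta\in H'$. Then $\theta$ fixes no chamber. It is not as in $(iii)$, because those elements fix a panel and hence vertices of six types. By the converse and Lemma~\ref{lem:stab}, we may therefore assume that $H'\le H_{\AA'}$, where $\dim\AA'=\dim\AA$ and $\mathcal Q(\AA')\cong\mathcal Q(\AA)$.

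An isomorphism between quadrics of Witt index $2$ in vector spaces of dimension at least $5$ is induced by a semilinear similarity \cite[\S8.6]{Tits}. By Witt cancellation, the norms of $\AA'$ and $\AA$ are then $\sigma$-semilinearly similar for some $\sigma\in\Aut\K$. It follows that the algebras are $\sigma$-semilinearly isomorphic. In the separable case this is \cite[Theorem~1.7.1]{SV}. In the inseparable case the subfields $\sigma(\AA'^2)$ and $\AA^2$ of $\K$ are proportional, hence equal. Conjugating by $\sigma$ and applying Lemma~\ref{lem:half}$(b)$ takes $H_{\AA'}$ to $H_\AA$. \qed

\section{Domestic automorphisms fixing a chamber}\label{sec:chamber}

By Theorem~\ref{thm:4} and Lemma~\ref{lem:descent}, we need only consider automorphisms of $\Mat$ and $\OO$ whose fixed algebra is not a division algebra. Recall that the thick frame of a homology $t\in T$ has root system $\{\alpha\mid\alpha(t)=1\}$. Subsystems of type $\sE_6$ are all conjugate, as are those of type $\sD_6$. This gives the equivalence of the two descriptions of the homologies in Theorems~\ref{thm:2} and~\ref{thm:3}.

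\begin{proof}[Proof of Theorem~\ref{thm:2}]
The algebra $\K[g]$ fails to be a field exactly when $g$ is conjugate, modulo scalars, to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or to $\left(\begin{smallmatrix}c&0\\0&1\end{smallmatrix}\right)$ with $c\ne0,1$. Then $(g,g,g)$ is $x_{\beta_1}(1)x_{\beta_2}(1)x_{\beta_3}(1)$ or $h_{\omega_7}(c)$, and both lie in $B$. The former is conjugate to $x_{\alpha_2}(1)x_{\alpha_5}(1)x_{\alpha_7}(1)$ by Section~\ref{sec:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Consider case (2) of Lemma~\ref{lem:tri}. All elements $q\in G_\varphi$ without eigenvalue $1$ have diagram $\sE_{7;4}$, by (O2) and Proposition~\ref{prop:E74}. Such a $q$ stabilises a panel, on which it acts as on the projective line. Projecting onto that panel shows that $q$ fixes a chamber if and only if it is triangularisable. It is then conjugate to $h_\varphi(c)$ with $c\neq1$, or to $x_\varphi(1)h_\varphi(-1)$ with $\kar\K\neq2$. This gives $(iii)$ and $(iv)$.

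Now let $\theta=(t_1,t_2,t_3)\in Q_u$. Its image in $Q_u/U_{1211}$ is an array $c=(c_{ikl})\in\K^2\otimes\K^2\otimes\K^2$, where $c_{ikl}$ is, up to a fixed sign, the coefficient of $x_{i1kl}$. Conjugation by $T$ and the Levi factor of $Q$ induces the natural action of $\GL_2(\K)^3$ on arrays. Two elements with the same nonzero array are conjugate in $Q_u$, because the commutator form on $Q_u/U_{1211}$ is nondegenerate.

In each of the three directions, the two $2\times2$ slices of $c$ span a subspace $C_r\subseteq\Mat$. Call $c$ \emph{concise} if all three spaces $C_r$ have dimension $2$. In that case each $C_r$ contains an invertible matrix. For otherwise its members would have a common kernel or a common image, and the slices in another direction would be dependent.

The quadratic space $X_r^\perp/X_r$ is $\Mat$ with the determinant form, up to a scalar. The map $V_r/X_r^\perp\to X_r^\perp/X_r$ induced by $t_r-1$ is linear in $c$ and equivariant for the Levi factor. So it is contraction with $c$ in direction $r$, and its image is $C_r$. The induced map $X_r^\perp/X_r\to X_r$ is its adjoint up to sign. Hence $t_r-1$ has rank at most $3$ if $\dim C_r\leq1$, while its image is the full preimage of $C_r$ in $X_r^\perp$ if $\dim C_r=2$. Therefore the elements arising in case (3) of Lemma~\ref{lem:tri} have concise arrays. Conversely, every element with a concise array satisfies Proposition~\ref{prop:E74}$(b)$, and so has diagram $\sE_{7;4}$.

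It remains to put concise arrays in normal form. We may assume that the slices in the first direction are $1$ and a non-scalar matrix $X$. We may replace $X$ by any conjugate of $\lambda X+\mu$ with $\lambda\neq0$. Since $|\K|>2$, we can make $X$ invertible. After scaling, its characteristic polynomial is $Y^2+\epsilon aY-a$ with $a\neq0$ and $\epsilon\in\{0,1\}$. So $X$ is conjugate to $\left(\begin{smallmatrix}0&1\\1&\epsilon\end{smallmatrix}\right)^{-1}\left(\begin{smallmatrix}a&0\\0&1\end{smallmatrix}\right)$, and $c$ is equivalent to the array with slices
$$(c_{0kl})=\begin{pmatrix}a&0\\0&1\end{pmatrix},\qquad(c_{1kl})=\begin{pmatrix}0&1\\1&\epsilon\end{pmatrix}.$$
This array is symmetric in its three indices, so it is concise for every $a\neq0$. Up to signs it is the array of $(i)$ if $\epsilon=0$, and of $(ii)$ if $\epsilon=1$. The roots $1110,1101,0111,1111$ form a basis of the $\sD_4$ root lattice, so conjugation by $T$ absorbs all signs into $a$.
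\end{proof}

\end{document}
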